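\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Open question}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Bohr radius of the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Boas and Khavinson in dimension two, we
determine the Bohr radius of the bidisc. It is the root
$0.3028\dots$ of an explicit equation formed from the Taylor
coefficients of a one-parameter family of rational functions.
\end{abstract}

\maketitle

What number takes the place of $1/3$ when the following theorem
of 1914 \cite{Bohr} is stated for two variables?

\begin{theorem}[Bohr]
If an analytic function $\sum_k a_kz^k$ maps the unit disk into
itself, then $\sum_k|a_kz^k|<1$ for $|z|<1/3$, and no larger radius
has this property.
\end{theorem}

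Boas and Khavinson \cite{BK} defined the \emph{Bohr radius} $K_n$
as the largest number such that every analytic function
$\sum_\alpha a_\alpha z^\alpha$ of modulus less than~$1$ in the
unit polydisc of $\mathbb C^n$ satisfies
$\sum_\alpha|a_\alpha z^\alpha|<1$ for $\max_j|z_j|<K_n$. They
estimated $K_n$ and asked for its exact value. The behavior for
large~$n$ is now understood: Defant, Frerick, Ortega-Cerd\`a,
Ouna\"\i es, and Seip \cite{DFOOS} found the order of magnitude,
and Bayart, Pellegrino, and Seoane-Sep\'ulveda \cite{BPS} proved
that $K_n\sim\sqrt{(\log n)/n}$. The exact value, however, has not
been known for any $n>1$ (see the recent account in~\cite{AMP}).
In two variables, Knese \cite{Knese} showed that $K_2\ge0.3006$,
and Baran, Pikul, Woerdeman, and Wojtylak \cite{BPWW} showed that
$K_2\le0.3177$. A sharper numerical upper bound is credited in
Remark~\ref{rem:credit}.

Here we find $K_2$. For $0\le x\le1$, write $S=\sqrt x$ and
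$C=\sqrt{1-x}$, and expand
\begin{equation*}
F_x(z)=\frac{1-z_1z_2+iC(z_1+z_2)}{1+z_1z_2-S(z_1+z_2)}
=1+2\sum_{\alpha\ne0}\gamma_\alpha(x)z^\alpha .
\end{equation*}
Explicitly,
\begin{equation}
\label{eqn:coeff}
\begin{aligned}
2\gamma_{mn}&=d_{mn}-d_{m-1,n-1}+iC(d_{m-1,n}+d_{m,n-1}),\\
d_{mn}&=\sum_{j=0}^{\min(m,n)}\binom mj\binom nj(-C^2)^jS^{m+n-2j},
\end{aligned}
\end{equation}
where terms with a negative index are zero. For $0\le r<1$, put
\begin{equation*}
N_k(x)=\sum_{|\alpha|=k}|\gamma_\alpha(x)|,\qquad
M(r)=\max_{0\le x\le1}\sum_{k=1}^\infty N_k(x)r^k .
\end{equation*}
For example, $N_1=1$, $N_2=S+C$, and $N_3=S^2+C\sqrt{1+3S^2}$. We
shall see that $F_x$ has positive real part in the bidisc and that
$N_k\le\sqrt k$. Thus $M$ is continuous and strictly increasing.

\begin{theorem}
\label{main}
The Bohr radius $K_2$ is the unique solution of the equation
$M(r)=1/2$. It satisfies $0.3028<K_2<0.3029$.
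\end{theorem}

The proof rests on a representation formula that fails in three or
more variables, and we do not settle the problem there.

\begin{question}
Is $K_3$ also determined by a family of rational functions of
bounded degree?
\end{question}

Theorem~\ref{main} comes from a sharp inequality for functions of
positive real part. In it, the functions $F_x$ play the part that
$(1+z)/(1-z)$ plays in one variable.

\begin{theorem}
\label{positive}
Suppose that $F(z)=1+2\sum_{\alpha\ne0}c_\alpha z^\alpha$ has
positive real part in the unit bidisc, and let $0<r\le0.3029$. Then
\begin{equation*}
\sum_{\alpha\ne0}|c_\alpha|r^{|\alpha|}\le M(r).
\end{equation*}
If equality holds, then $F$ is obtained from some $F_x$ by rotating
the two variables and possibly conjugating the coefficients.
\end{theorem}

To deduce Theorem~\ref{main}, let $r_*$ be the solution of
$M(r)=1/2$. By Lemma~\ref{numbers} below, $0.3028<r_*<0.3029$. Let
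$f=\sum_\alpha a_\alpha z^\alpha$ have modulus less than~$1$ in the
bidisc; we may assume that $a_0\ge0$. Theorem~\ref{positive},
applied to $(1-f)/(1-a_0)$, gives
$\sum_\alpha|a_\alpha|r^{|\alpha|}\le a_0+2(1-a_0)M(r)$, which is
less than~$1$ when $r<r_*$. Conversely, if $r_*<r<1$, then for
some~$x$ a finite part of the series
$\sum|\gamma_\alpha(x)|r^{|\alpha|}$ exceeds $1/2$. For $\delta>0$,
the function $(1-\delta F_x)/(1+\delta F_x)$ has modulus less
than~$1$, and its coefficients are $a_0=1-2\delta+O(\delta^2)$ and
$a_\alpha=-4\delta\gamma_\alpha+O(\delta^2)$. Hence
$\sum_\alpha|a_\alpha|r^{|\alpha|}>1$ for small~$\delta$, and so
$K_2=r_*$.

We turn to Theorem~\ref{positive}. According to a theorem of Agler
\cite{Agler}, an analytic function $F$ on the bidisc has positive
real part and satisfies $F(0)=1$ if and only if
\begin{equation}
\label{eqn:agler}
F(z)=\langle(I+UZ)(I-UZ)^{-1}v,v\rangle,\qquad Z=z_1P_1+z_2P_2,
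\end{equation}
where $U$ is a unitary operator on a Hilbert space
$H=H_1\oplus H_2$, the $P_j$ are the orthogonal projections onto
the~$H_j$, and $v$ is a unit vector. We denote the norm of~$H$ by
$|\cdot|$. With $u=U^*v$ and $\psi_k(z)=(UZ)^kv$, formula
(\ref{eqn:agler}) says that
\begin{equation}
\label{eqn:homog}
\sum_{|\alpha|=k+1}c_\alpha z^\alpha=\langle Z\psi_k(z),u\rangle
\qquad(k\ge0).
\end{equation}

The plan is as follows. We first treat the case $H=\mathbb C^2$,
where the inequality holds degree by degree. We then recast the
general problem as one of minimizing the distance from $(\psi_k)$
to a target whose values lie in a two-dimensional subspace~$G$.
Finally, we show that any coupling between $G$ and $G^\perp$ adds
more to this distance than it can save.

\begin{lemma}
\label{two}
Let $Z=\operatorname{diag}(z_1,z_2)$, and let $U_0$ be a unitary
$2\times2$ matrix whose diagonal entries have modulus~$\sqrt x$.
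For all unit vectors $u,v\in\mathbb C^2$ and all $k\ge1$, the sum
of the moduli of the coefficients of
$\langle Z(U_0Z)^{k-1}v,u\rangle$ is at most $N_k(x)$.
\end{lemma}

\begin{proof}
We can write $U_0=D_1U_xD_2$, where $D_1,D_2$ are diagonal unitary
matrices and
$U_x=\bigl(\begin{smallmatrix}S&C\\-C&S\end{smallmatrix}\bigr)$.
Absorbing $D_1$ and $D_2$ into $u$, $v$, and a rotation of the
variables, we may assume that $U_0=U_x$. By continuity, we may also
assume that $0<x<1$. Put $D=1-S(z_1+z_2)+z_1z_2$. Then
\begin{equation*}
Z(I-U_xZ)^{-1}=\frac1D
\begin{pmatrix}z_1(1-Sz_2)&Cz_1z_2\\-Cz_1z_2&z_2(1-Sz_1)\end{pmatrix}
=\sum_{\alpha\ne0}W_\alpha z^\alpha,
\end{equation*}
where each $W_\alpha$ is a real matrix of the form
$\bigl(\begin{smallmatrix}a&c\\-c&b\end{smallmatrix}\bigr)$. The
vector $v_*=(1,i)/\sqrt2$ satisfies $U_xv_*=(S+iC)v_*$, and
substitution shows that (\ref{eqn:agler}) with $U=U_x$ and $v=v_*$
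represents~$F_x$. Consequently $\re F_x>0$, and
$2|\gamma_\alpha|=2|\langle W_\alpha v_*,v_*\rangle|=|a+b+2ic|$.

We claim that $\det W_\alpha\ge0$. The determinant vanishes if a
component of~$\alpha$ does, so let $\alpha=(m+1,n+1)$. Writing
$D=(1-Sz_1)(1-Sz_2)+C^2z_1z_2$, we see that the numbers $d_{mn}$ in
(\ref{eqn:coeff}) are the Taylor coefficients of $1/D$. Hence
\begin{equation*}
a=d_{m,n+1}-Sd_{mn},\qquad b=d_{m+1,n}-Sd_{mn},\qquad c=Cd_{mn},
\end{equation*}
and the recurrence $d_{m+1,n+1}=S(d_{m,n+1}+d_{m+1,n})-d_{mn}$ gives
\begin{equation*}
\det W_\alpha=ab+c^2=d_{m,n+1}d_{m+1,n}-d_{mn}d_{m+1,n+1}.
\end{equation*}
This is a determinant of Meixner polynomials of the kind studied by
Karlin and Szeg\H o \cite{KS}, and we include the classical
argument that it does not vanish. By (\ref{eqn:coeff}),
$d_{mn}=S^{m+n}p_n(m)$, where $p_n$ is a real polynomial of exact
degree~$n$. The function
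$\sum_m d_{mn}z_1^m=(S-z_1)^n/(1-Sz_1)^{n+1}$ vanishes to order~$n$
at~$S$, so $\sum_{l\ge0}x^lp_n(l)g(l)=0$ for every polynomial~$g$
of degree less than~$n$. If $\det W_\alpha$ were zero, then some
nonzero real combination of $p_n$ and $p_{n+1}$ would have the form
$(l-m)(l-m-1)g(l)$ with $\deg g<n$. Then
$\sum_lx^l(l-m)(l-m-1)g(l)^2=0$, although the terms are nonnegative
and not all zero. Thus $\det W_\alpha$ has constant sign for
$0<x<1$. As $x\to1$, both $a$ and $b$ are $O(C^2)$, while
$c/C\to1$. The sign is therefore positive, as claimed.

The sum of the singular values of $W_\alpha$ equals
$(a^2+b^2+2c^2+2|\det W_\alpha|)^{1/2}$, which by the claim is
$2|\gamma_\alpha|$. Let $\alpha'=(\alpha_2,\alpha_1)$ and
$J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. Then
$W_{\alpha'}=J^*W_\alpha J$, and $\{v,J\bar v\}$ and
$\{u,J\bar u\}$ are orthonormal bases. Since $W_\alpha$ is real,
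\begin{equation*}
|\langle W_\alpha v,u\rangle|+|\langle W_{\alpha'}v,u\rangle|
=|\langle W_\alpha v,u\rangle|
+|\langle W_\alpha J\bar v,J\bar u\rangle|\le2|\gamma_\alpha|.
\end{equation*}
Summing over $|\alpha|=k$ completes the proof.
\end{proof}

Now consider a general representation (\ref{eqn:agler}). We may
assume that both $H_j$ are nonzero, by adding a summand on which
$U$ is the identity. Choose unit vectors $e_j\in H_j$ with
$P_ju\in\mathbb Ce_j$, and let $G$ be their span. Choose numbers
$\epsilon_\alpha$ of modulus~$1$ with
$c_\alpha=\epsilon_\alpha|c_\alpha|$.

For an $H$-valued homogeneous polynomial~$\phi$ of degree~$k$, let
$\|\phi\|$ be its $L^2$ norm with respect to normalized measure on
the torus, and put
\begin{equation*}
\ell_k(\phi)=\sum_{|\alpha|=k+1}\bar\epsilon_\alpha\cdot
\bigl(\text{the coefficient of $z^\alpha$ in }
\langle Z\phi(z),u\rangle\bigr).
\end{equation*}
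We modify the norm in one degree. Set $\|\phi\|_*=\|\phi\|$ if
$k\ne2$, and
\begin{equation*}
\|\phi\|_*^2=\tfrac65\|\phi\|^2-\tfrac15|\phi(1,\lambda)|^2
\quad\text{if $k=2$,}\qquad\text{where }
\lambda=-\epsilon_{21}/\epsilon_{12}.
\end{equation*}
When $k=2$ we have $|\phi(1,\lambda)|^2\le3\|\phi\|^2$, so
\begin{equation}
\label{eqn:equiv}
\tfrac35\|\phi\|^2\le\|\phi\|_*^2\le\tfrac65\|\phi\|^2 .
\end{equation}
In every degree, $\|\cdot\|_*$ is the norm of the Hilbert tensor
product of~$H$ with a Hilbert space of scalar polynomials. Hence
$\|Y\phi\|_*\le\|Y\|\,\|\phi\|_*$ for every operator $Y$ on~$H$,
and $G$-valued polynomials are orthogonal to $G^\perp$-valued ones.
Moreover, if $|\phi(z)|$ is constant on the torus, then
$\|\phi\|_*$ equals that constant.

Put $\sigma_3=5/3$, and $\sigma_k=\sqrt k$ for $k\ne3$. For
$k\ne2$, the next lemma restates the argument of
Knese~\cite{Knese}.

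\begin{lemma}
\label{target}
For each $k\ge0$, there is a $G$-valued homogeneous polynomial
$\eta_k$ of degree~$k$ such that $\|\eta_k\|_*=1$ and
$\ell_k(\phi)=\sigma_{k+1}\langle\phi,\eta_k\rangle_*$ for
all~$\phi$.
\end{lemma}

\begin{proof}
We have $\ell_k(\phi)=\langle\phi,\chi_k\rangle$ in $L^2$, where
\begin{equation*}
\chi_k(z)=\sum_{m+n=k}
(\epsilon_{m+1,n}P_1u+\epsilon_{m,n+1}P_2u)z_1^mz_2^n .
\end{equation*}
The $k+1$ coefficients of $\chi_k$ are unit vectors in~$G$, so
$\eta_k=\chi_k/\sqrt{k+1}$ serves when $k\ne2$.

When $k=2$, let $\pi$ be the orthogonal projection in $L^2$ given by
$\pi\phi=\frac13(z_1^2+\bar\lambda z_1z_2+\bar\lambda^2z_2^2)
\phi(1,\lambda)$. Then
$\|\pi\phi\|^2=\frac13|\phi(1,\lambda)|^2$, so
$\langle\phi,\eta\rangle_*=\frac65\langle\phi,(I-\frac12\pi)\eta\rangle$.
With $\eta_2=\frac12(I+\pi)\chi_2$, we get
$\langle\phi,\eta_2\rangle_*=\frac35\langle\phi,\chi_2\rangle$. The
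choice of~$\lambda$ makes
$\chi_2(1,\lambda)=\epsilon_{30}P_1u+\epsilon_{03}\lambda^2P_2u$,
which is a unit vector. Therefore
$\|\eta_2\|_*^2=\frac3{10}(\|\chi_2\|^2+\|\pi\chi_2\|^2)
=\frac3{10}(3+\frac13)=1$.
\end{proof}

Since $|\psi_k|=1$ on the torus, the lemma and (\ref{eqn:homog})
imply that
\begin{equation}
\label{eqn:sidon}
\sum_{|\alpha|=k}|c_\alpha|\le\sigma_k,
\qquad\text{and in particular}\qquad N_k(x)\le\sigma_k .
\end{equation}
These bounds are not simultaneously sharp, but the total loss in
them is small. We measure the loss by
\begin{equation*}
E(r)=\frac{\sqrt2}{r^2}
\biggl(\sum_{k=1}^\infty\sigma_kr^k-M(r)\biggr).
\end{equation*}

\begin{lemma}
\label{numbers}
We have $0\le E(r)<0.065$ for $0<r\le0.3029$. Also
$M(0.3028)<1/2<M(0.3029)$.
\end{lemma}

\begin{proof}
Formula (\ref{eqn:coeff}) gives the following values, rounded down.
\begin{equation*}
\begin{array}{c|ccccccc}
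k&2&3&4&5&6&7&8\\ \hline
N_k(\frac35)&1.4070&1.6583&1.7792&1.8828&2.0433&2.2163&2.3466
\end{array}
\end{equation*}
Together with $N_1=1$, they show that $M(0.3029)>0.5001$. Next,
\begin{equation*}
0\le E(r)\le\sqrt2\sum_{k\ge2}
\bigl(\sigma_k-N_k(\tfrac35)\bigr)r^{k-2},
\end{equation*}
and the series increases with~$r$ by (\ref{eqn:sidon}). At
$r=0.3029$, its terms with $k\le8$ add up to less than $0.0448$,
and the others to at most $\sum_{k\ge9}\sqrt k\,r^{k-2}<0.0011$.
Thus $E(r)<0.0459\sqrt2<0.065$.

The remaining inequality is needed only for the decimal value
of~$K_2$. Let $r=0.3028$ and $x=\frac35+\xi$. Since
$N_2''\le-\sqrt2$, we have
$N_2(x)\le N_2(\frac35)+N_2'(\frac35)\xi-\xi^2/\sqrt2$. For
$3\le|\alpha|\le7$, we bound $|\gamma_\alpha(x)|$ by
$(|\gamma_\alpha(x)|^2+|\gamma_\alpha(\frac35)|^2)/
(2|\gamma_\alpha(\frac35)|)$, which by (\ref{eqn:coeff}) is a
polynomial in~$x$. On adding, we find that
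$\sum_{k\le7}N_k(x)r^k$ is at most a polynomial that, with its
coefficients rounded, reads
\begin{multline*}
0.499691+0.000154\,\xi-0.0594\,\xi^2-0.0185\,\xi^3\\
-0.0335\,\xi^4-0.0394\,\xi^5-0.0268\,\xi^6 .
\end{multline*}
For $|\xi|\le0.6$, the terms of degree at least two add up to at
most $-0.04\,\xi^2$, so the polynomial stays below $0.4997$. Since
$\sum_{k\ge8}\sqrt k\,r^k<0.0003$, we obtain $M(0.3028)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Suppose that $\sum_{\alpha\ne0}|c_\alpha|r^{|\alpha|}\ge M(r)$, and
write $E=E(r)$. We will show that $G$ is invariant under~$U$, so
that Lemma~\ref{two} applies to~$F$.

We begin with the reformulation as a distance problem. For
sequences $\phi=(\phi_k)_{k\ge0}$ of $H$-valued homogeneous
polynomials, $\phi_k$ being of degree~$k$, define a Hilbert norm by
\begin{equation*}
\|\phi\|_w^2=\sum_{k=0}^\infty w_k\|\phi_k\|_*^2,\qquad
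w_k=\sigma_{k+1}r^{k-1}/\sqrt2 .
\end{equation*}
Note that $w_0>2.33$ and $w_1=1$. If $|\phi_k|=\kappa$ on the torus
for every~$k$, then Lemma~\ref{target} gives
\begin{equation}
\label{eqn:dist}
\|\phi-\eta\|_w^2=\frac{\sqrt2}{r^2}\sum_{k=1}^\infty
\Bigl(\frac{1+\kappa^2}2\,\sigma_k-\re\ell_{k-1}(\phi_{k-1})\Bigr)r^k .
\end{equation}
Our supposition therefore says that $\|\psi-\eta\|_w^2\le E$.

Let $\Pi$ be the orthogonal projection onto~$G$; it commutes
with~$Z$. Put $a_k=\Pi\psi_k$ and $b_k=\psi_k-a_k$, and let
$R=\|a-\eta\|_w$ and $L=\|b\|_w$. Because $\eta$ has its values
in~$G$,
\begin{equation}
\label{eqn:budget}
R^2+L^2=\|\psi-\eta\|_w^2\le E<0.065 .
\end{equation}
Set $\beta_k=\|b_k\|$ for $k\ne2$, and
$\beta_2=\sqrt{5/3}\,\|b_2\|_*$, so that $\|b_2\|\le\beta_2$ by
(\ref{eqn:equiv}). Also set $\kappa=|a_0|=(1-\beta_0^2)^{1/2}$ and
$m=\min_j|P_ja_0|$.

We need some rough bounds. By (\ref{eqn:budget}) and the
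Cauchy-Schwarz inequality,
\begin{equation}
\label{eqn:rough}
\beta_0^2<0.028,\qquad\kappa>0.985,\qquad\beta_0+\beta_1<0.305 .
\end{equation}
The coefficients of $\psi_1$ have norms $|P_1v|$ and $|P_2v|$,
while those of $\eta_1$ have norm $1/\sqrt2$. Hence
\begin{equation*}
(|P_1v|+|P_2v|)/\sqrt2\ge\re\langle\psi_1,\eta_1\rangle
>0.9675>\cos(\pi/12),
\end{equation*}
which forces $|P_jv|>1/2$ for both~$j$. Thus
$m^2>\frac14-\beta_0^2$, and $m>0.47$. Every operator $Y$ defined
on~$G$ satisfies
\begin{equation}
\label{eqn:test}
\|YZa_0\|^2=\sum_j|P_ja_0|^2|Ye_j|^2\ge m^2\|Y\|^2 .
\end{equation}
Let $A=\Pi U|_G$ and $B=(I-\Pi)U|_G$, so that $A^*A+B^*B=I$. Since
$b_1=BZa_0+(I-\Pi)UZb_0$, we have $m\|B\|\le\beta_0+\beta_1$, and so
$\|B\|<0.65$. Write $A=U_0|A|$, where $|A|=(A^*A)^{1/2}$ and $U_0$
is unitary on~$G$, and put
\begin{equation*}
T=B(I+|A|)^{-1},\qquad\tau=\|T\| .
\end{equation*}
The number $\tau$ measures the coupling between $G$ and $G^\perp$,
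and our goal is to prove that it vanishes. Since
$\tau=\|B\|/(1+\sqrt{1-\|B\|^2}\,)$ and $b_0=Bu$, we have
\begin{equation}
\label{eqn:tau}
\tau<0.37,\qquad\beta_0\le2\tau .
\end{equation}

We next compare $a_k$ with the two-dimensional sequence
$\phi_k=(U_0Z)^ka_0$. The identities we use amount to the Cayley
transform of the direct rotation between $G$ and $UG$
(see~\cite{DK}), but they are quickly checked directly. Put
$\hat a_k=U_0^*a_{k+1}$, and define a $G^\perp$-valued homogeneous
polynomial $\tilde b_k$ of degree $k+1$ by
\begin{equation}
\label{eqn:cayley1}
b_{k+1}-\tilde b_k=T(Za_k+\hat a_k).
\end{equation}
Applying $\Pi U^*$ to $\psi_{k+1}=UZ\psi_k$ gives
$Za_k=|A|\hat a_k+(I+|A|)T^*b_{k+1}$. Since
$(I+|A|)T^*T=I-|A|$, it follows that
\begin{align*}
(I+|A|)T^*(b_{k+1}+\tilde b_k)
&=2(Za_k-|A|\hat a_k)-(I-|A|)(Za_k+\hat a_k)\\
&=(I+|A|)(Za_k-\hat a_k),
\end{align*}
that is,
\begin{equation}
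\label{eqn:cayley2}
Za_k-\hat a_k=T^*(b_{k+1}+\tilde b_k).
\end{equation}
By (\ref{eqn:cayley1}) and (\ref{eqn:cayley2}),
$\|b_{k+1}\|^2-\|\tilde b_k\|^2=\|a_k\|^2-\|a_{k+1}\|^2$. As
$\|\psi_k\|=\|\psi_{k+1}\|$, this means that
$\|\tilde b_k\|=\|b_k\|$. The errors $h_k=a_k-\phi_k$ satisfy
\begin{equation}
\label{eqn:error}
h_0=0,\qquad h_{k+1}=U_0Zh_k-U_0T^*(b_{k+1}+\tilde b_k).
\end{equation}
Let $Q=\|h\|_w$, and put $p=\|b_1-\tilde b_0\|$ and
$q=\|b_1+\tilde b_0\|$. Then $\|h_1\|\le\tau q$. Eliminating
$\hat a_0$ from (\ref{eqn:cayley1}) and (\ref{eqn:cayley2}) gives
$2TZa_0=(b_1-\tilde b_0)+TT^*(b_1+\tilde b_0)$, so by
(\ref{eqn:test}),
\begin{equation}
\label{eqn:leak}
2m\tau\le p+\tau^2q .
\end{equation}

Now we use Lemma~\ref{two} to keep $\phi$ away from~$\eta$. Let
$S=\sqrt x$ and $C$ be the moduli of the diagonal and off-diagonal
entries of $U_0$ in the basis $e_1,e_2$. Let $n_k$ be the sum of
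the moduli of the coefficients of
$\langle Z\phi_{k-1},u\rangle/\kappa$, so that $n_k\le N_k(x)$. Since
$\re\langle\phi_1,\eta_1\rangle\le\kappa(S+C)/\sqrt2$, we have
$\|\phi_1-\eta_1\|^2\ge1-\frac12(S+C)^2=\frac12(S-C)^2$. On the
other hand,
$\|\phi_1-\eta_1\|\le R+\tau(\beta_0+\beta_1)<0.37$. Therefore
$|S-C|<0.53$, whence
\begin{equation}
\label{eqn:SC}
S>0.39,\qquad C>0.39 .
\end{equation}
Write the moduli of the coordinates of $a_0/\kappa$ and of~$u$ as
$(\cos\theta,\sin\theta)$ and $(\cos\theta',\sin\theta')$. Then
$n_1=\cos(\theta-\theta')$ and $n_2\le S+C\sin(\theta+\theta')$.
Put $t=|\cos2\theta|$, so that
\begin{equation}
\label{eqn:t}
2m^2=\kappa^2(1-t),\qquad
t\le|\sin(\theta-\theta')|+|\cos(\theta+\theta')| .
\end{equation}
We apply (\ref{eqn:dist}), using that $1+\kappa^2\ge2\kappa$ and
$\sum_kN_k(x)r^k\le M(r)$, and we retain the differences $N_k-n_k$
for $k=1$ and $k=2$. This yields
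\begin{align*}
\|\phi-\eta\|_w^2
&\ge\kappa\bigl(E+2w_0(1-n_1)+\sqrt2\,(S+C-n_2)\bigr)\\
&\ge\kappa\bigl(E+2.33\sin^2(\theta-\theta')
+0.275\cos^2(\theta+\theta')\bigr).
\end{align*}
Here $\kappa E\ge(1-\beta_0^2)E\ge E-0.065\beta_0^2$. By
(\ref{eqn:rough}), (\ref{eqn:t}), and the Cauchy-Schwarz
inequality, we conclude that
\begin{equation}
\label{eqn:lower}
(R+Q)^2\ge\|\phi-\eta\|_w^2\ge E-0.065\beta_0^2+0.24t^2 .
\end{equation}

Assume, seeking a contradiction, that $\tau>0$. The central
estimate is
\begin{equation}
\label{eqn:central}
L^2-\frac{Q^2}{16\tau^2}\ge
0.065\beta_0^2+0.52\Bigl(p^2+\frac{q^2}{10}\Bigr).
\end{equation}
To prove it, define $s_2=q+\beta_1$ and $s_{k+1}=s_k+2\beta_k$. By
(\ref{eqn:error}) and induction,
\begin{equation*}
\|h_k+U_0T^*b_k\|\le\tau s_k,\qquad\|h_k\|\le\tau(s_k+\beta_k)
\qquad(k\ge2).
\end{equation*}
Put $\rho=r/\sqrt2$, so that $w_2=\frac53\rho$. In degree two, the
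first of these bounds and (\ref{eqn:equiv}) give
$\|h_2\|_*\le\tau(\sqrt{6/5}\,s_2+\|b_2\|_*)$. Thus
\begin{equation*}
w_2\|h_2\|_*^2\le\tau^2\rho(\sqrt2\,s_2+\beta_2)^2,\qquad
w_2\|b_2\|_*^2=\rho\beta_2^2 .
\end{equation*}
The following inequalities hold for all real $s$ and~$\beta$, as
one checks by computing two discriminants:
\begin{align*}
\tfrac1{16}(s+\beta)^2-\beta^2&\le0.16s^2-0.055(s+2\beta)^2,\\
\tfrac1{16}(\sqrt2\,s+\beta)^2-\beta^2&\le0.37s^2-0.097(s+2\beta)^2.
\end{align*}
Apply the first to $(s_k,\beta_k)$ with weight $w_k$ for each
$k\ge3$, and the second to $(s_2,\beta_2)$ with weight~$\rho$.
Since $r\le0.3029$, we have $0.16w_{k+1}\le0.055w_k$ for $k\ge3$,
and $0.16w_3\le0.097\rho$, and $0.37\rho\le0.08$. The sum therefore
telescopes to give
\begin{equation*}
\sum_{k\ge2}w_k\Bigl(\frac{\|h_k\|_*^2}{16\tau^2}-\|b_k\|_*^2\Bigr)
\le0.08s_2^2\le0.16(q^2+\beta_1^2).
\end{equation*}
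Including the terms with $k=0$ and $k=1$, we see that the left side
of (\ref{eqn:central}) is at least
$2.33\beta_0^2+0.84\beta_1^2-0.2225q^2$. By the parallelogram law,
$p^2=2\beta_0^2+2\beta_1^2-q^2$, so this quantity exceeds the right
side of (\ref{eqn:central}) by
\begin{equation*}
1.225\beta_0^2+0.2455q^2-0.2\beta_1^2 .
\end{equation*}
The excess is nonnegative, because
$\beta_1^2\le(\beta_0+q)^2\le6\beta_0^2+1.2q^2$. This proves
(\ref{eqn:central}).

By (\ref{eqn:budget}),
\begin{equation*}
(R+Q)^2\le(1+16\tau^2)\Bigl(R^2+\frac{Q^2}{16\tau^2}\Bigr)
\le(1+16\tau^2)\Bigl(E-L^2+\frac{Q^2}{16\tau^2}\Bigr).
\end{equation*}
Inserting (\ref{eqn:lower}) and (\ref{eqn:central}), we obtain
\begin{equation}
\label{eqn:last}
0.24t^2+0.52(1+16\tau^2)\Bigl(p^2+\frac{q^2}{10}\Bigr)
\le16\tau^2E<1.04\tau^2 .
\end{equation}
From (\ref{eqn:leak}), (\ref{eqn:t}), and the Cauchy-Schwarz
inequality,
\begin{equation*}
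2\kappa^2(1-t)\tau^2\le(1+10\tau^4)\Bigl(p^2+\frac{q^2}{10}\Bigr).
\end{equation*}
Moreover, (\ref{eqn:rough}) and (\ref{eqn:tau}) give
$\kappa^{-2}=1+\beta_0^2/\kappa^2\le1+5\tau^2$ and $\tau^2<0.14$.
In this range $(1+3\tau^2)(1+5\tau^2)(1+10\tau^4)\le1+16\tau^2$.
Hence (\ref{eqn:last}) implies that
$0.24t^2+1.04\tau^2(1+3\tau^2)(1-t)<1.04\tau^2$, or
\begin{equation*}
0.24t^2-1.04t\tau^2+3.12(1-t)\tau^4<0 .
\end{equation*}
But $1-t\ge2m^2>0.44$, so the coefficient of $\tau^4$ exceeds
$1.37$, and $4(0.24)(1.37)>1.04^2$. This is the desired
contradiction.

Thus $\tau=0$. Then $B=0$, the subspace $G$ is invariant under~$U$
and contains $v=Uu$, and $\psi=\phi$. Lemma~\ref{two} gives
$\sum|c_\alpha|r^{|\alpha|}\le M(r)$. Our supposition can therefore
hold only with equality, which proves the inequality of the
theorem.

It remains to identify $F$ in the case of equality. Now
$Q=\beta_0=0$, so (\ref{eqn:budget}) and the estimates leading to
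(\ref{eqn:lower}) force $\theta=\theta'=\pi/4$. After a rotation of
the variables and of the vectors~$e_j$, we may assume that
$U_0=U_x$ and $v=(1,\omega)/\sqrt2$ with $|\omega|=1$. The
coordinates of $u=U_x^*v$ have equal moduli only if
$SC\re\omega=0$, so $\omega=\pm i$ by (\ref{eqn:SC}). These two
choices give $F_x$ and the function with the conjugate
coefficients.
\end{proof}

\begin{remark}
\label{rem:credit}
Numerical evaluation places the maximum defining $M(K_2)$ near
$x=0.601$ and gives $K_2\approx0.302825$; only the digits in
Theorem~\ref{main} are certified above. We recall that the online
collection of optimization constants maintained by D.~Davis,
P.~Ivanisvili, and T.~Tao lists an upper bound
$K_2<0.30282528$, attributed to S.~Patel and obtained from an
explicit example. We have not been able to verify this reference.
The agreement of the digits suggests that the example comes from
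the same family, and we claim no priority for the upper bound. The
contribution of this note is the proof that no other function does
better.
\end{remark}

\begin{remark}
If $P$ is a homogeneous polynomial of degree~$k$ with modulus less
than~$1$ in the bidisc, then (\ref{eqn:sidon}) applies to
$(1+P)/(1-P)$. Hence the Sidon constant of the set
$\{0,1,\dots,k\}$ is at most~$\sigma_k$. The bound $\sqrt k$ is due
to D.~J.~Newman (see~\cite{Neuwirth}). For $k=3$, Neuwirth
\cite{Neuwirth} places the constant in the interval
$[5/3,\sqrt3\,)$. Lemma~\ref{target} shows that it equals $5/3$, a
value attained by $N_3(2/3)$. This small saving matters above: with
$\sqrt3$ in place of $5/3$, the loss $E$ would be about $0.092$,
which is too large for (\ref{eqn:last}).
\end{remark}

\begin{remark}
By Theorem~3 of~\cite{BK}, Bohr's inequality holds on $K_2\cdot\Omega$
for every complete Reinhardt domain $\Omega$ in $\mathbb C^2$.
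Theorem~\ref{main} therefore also identifies the largest scale
factor that serves for all such domains at once.
\end{remark}

\begin{remark}
In three variables, the failure of (\ref{eqn:agler}) is felt
already in degree two. Functions having such a representation
satisfy $\sum_{|\alpha|=2}|c_\alpha|\le\sqrt3$, by Knese's
argument~\cite{Knese}. The Kaijser-Varopoulos polynomial
$z_1^2+z_2^2+z_3^2-2(z_1z_2+z_1z_3+z_2z_3)$ has supremum~$5$ on the
polydisc \cite{Varopoulos}, so for general functions of positive
real part this sum can reach $9/5$. A determination of $K_3$ would
have to take such functions into account.
\end{remark}

\end{document}
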